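\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lap}{\mathrm{Lap}}

\title{A Short Analysis of Differentially Private Call Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the payoff and inventory theorem of Diana, Elzayn, Kearns, Roth,
Sharifi-Malvajerdi and Ziani for their differentially private call auction. One identity shows that,
at any price, the numbers of buyers and sellers who trade lie in a common short interval with high
probability. Both guarantees are read off from its endpoints. The mechanism is unchanged, the
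constants improve, and the assumption of a large optimal volume is no longer needed. We also derive
the guarantee for their combined mechanism, and prove their lower bound using only two prices.
\end{abstract}

\section{Introduction and Overview of Paper}

A call auction collects orders to buy and sell and executes them at a single price. That price, and
the fills that traders receive, carry information about the orders of everyone else. Diana et
al.~\cite{diana} showed that an exchange can limit this leakage, in the sense of joint differential
privacy, while clearing nearly the optimal number of shares and taking only a small position of its
own. Their basic mechanism draws a private price, counts the willing traders on each side with noise,
and then admits each willing trader by a coin flip.

The difficulty in analyzing this mechanism is that the bias of the coin is a truncated ratio of noisy
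counts. The original proof estimates that ratio. It first uses the accuracy of the price, together with
an assumption that the optimal volume is large, to keep the denominator away from zero. It then bounds
the expected number of trades three times: from below, from above up to a factor of three, and from
above up to an additive error. Payoff and inventory receive separate concentration arguments.

We never estimate the ratio. If $q=\min\{1,y/x\}$, then $qx=\min\{x,y\}$, however small $x$ may be.
So when $s$ traders each flip a coin of bias $q$, the expected number admitted is
\[
qs=\min\{x,y\}+q\,(s-x).
\]
Here $x$ and $y$ are noisy counts of the two sides of the market. The first term is therefore close to
the volume available at the chosen price, and the second is at most the error in one count. This line
replaces the control of the denominator and all three estimates. It is valid at every price, so the
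inventory bound does not depend on the price being good.

\vspace{3mm}
\noindent\textbf{Outline and Summary of Results:} Our results come in three parts.
\begin{enumerate}
\item \textbf{The main theorem.} Section~\ref{sec:coin} strengthens Theorem~1 of~\cite{diana}, the
payoff and inventory guarantee for the coin flipping mechanism. The whole proof is
Appendix~\ref{app:coin}. It uses the identity above, the Chernoff bound, and the textbook accuracy
guarantees of the Laplace and exponential mechanisms.
\item \textbf{The combined mechanism.} Sections~\ref{sec:lottery} and~\ref{sec:meta} carry the
improvement over to Theorem~3 of~\cite{diana}, in which the exchange chooses privately between coin
flips and a lottery.
\item \textbf{The lower bound.} Section~\ref{sec:lower} obtains the $\Omega(1/\epsilon)$ lower bound,
Theorem~4 of~\cite{diana}, from markets in which all agents have the same value.
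\end{enumerate}
We do not revisit the results of~\cite{diana} on incentives and learning.

\vspace{3mm}
\noindent\textbf{Related Work:} The closest work is~\cite{diana}, which contains the only earlier
proof of the main theorem that we know. The model and all three mechanisms are theirs. So is the plan
of conditioning on accurate counts and then applying binomial tail bounds, and our lower estimate on
the expected number of trades appears in their proof. Our contribution is the additive decomposition
above and the single interval that it yields. The privacy proofs, the analysis of the lottery, and the
comparison step for the combined mechanism follow~\cite{diana}; we include them to be self-contained.

Differential privacy and the Laplace mechanism come from~\cite{dmns}, the exponential mechanism
from~\cite{mt}, and joint differential privacy from~\cite{kpru}. Deriving each agent's allocation
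from a private public signal is the billboard technique of~\cite{hsu}. Our lower bound, like that
of~\cite{diana}, rests on group privacy, and is an instance of the packing method (see~\cite{ht}).
Later work on private trading includes the dark pool mechanisms of~\cite{chiang}, which are designed
for a different privacy definition; see~\cite{sok} for a survey of private order matching.

\section{Model and Preliminaries}

\subsection{Model}

There are $n^s\ge1$ sellers and $n^b\ge1$ buyers, each interested in one share, and $n=n^s+n^b$.
Seller $i$ reports a value $v^s_i$ and buyer $j$ a value $v^b_j$, both in $P=\{1,\dots,V\}$. For a price
$p\in P$, let
\[
s(p)=\#\{i: v^s_i\le p\},\qquad b(p)=\#\{j: v^b_j\ge p\},\qquad m(p)=\min\{s(p),b(p)\}.
\]
We call the agents counted here \emph{willing} at $p$. The benchmark is $\opt=\max_{p\in P}m(p)$.

\begin{definition}[Payoff and Inventory]
If a mechanism $\M$ selects $S$ sellers and $B$ buyers to trade, its payoff is $\Pi(\M)=\min\{S,B\}$
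and its inventory is $I(\M)=|S-B|$.
\end{definition}

\paragraph{Notation} Throughout, $\epsilon>0$ and $0<\alpha<1$. We write $z_+=\max\{z,0\}$ and
\[
\ell=\ln(1/\alpha),\qquad \lambda=\ell/\epsilon,\qquad r=\sqrt{2(\opt+3\lambda)\,\ell}.
\]
The quantity $\lambda$ will bound the noise in a count, and $r$ measures the fluctuation of the coin
flips.

\subsection{Differential Privacy}

\begin{definition}[Differential Privacy \cite{dmns} and Joint Differential Privacy \cite{kpru}]
An algorithm $\A$ is $(\epsilon,\delta)$-differentially private (DP) if
$\Pr[\A(D)\in E]\le e^{\epsilon}\Pr[\A(D')\in E]+\delta$ for all events $E$ and all report profiles
$D,D'$ that differ in one agent's value. We omit $\delta$ when it is zero. A mechanism that tells each
agent the price and whether that agent trades is $\epsilon$-jointly DP if, for every $i$, the
$\epsilon$-DP inequality holds for the messages sent to the agents other than $i$ when only $i$'s value
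changes.
\end{definition}

Appendix~\ref{app:tools} states the standard tools that we use.

\section{Private Call Auction Mechanisms}

This section recalls the three mechanisms of~\cite{diana} and states our guarantees for them. We then
turn to the lower bound. All random draws use fresh randomness.

\subsection{Allocation via Coin Flipping}\label{sec:coin}

Algorithm~\ref{alg:coin} thins each side of the market to roughly the size of the other. We read $y/0$
as $+\infty$ when $y>0$. In the case $0/0$, the bias may be given any value in $[0,1]$.

\begin{algorithm}[ht]
Draw $p\in P$ with probability proportional to $\exp(\epsilon\, m(p)/2)$.\\
Set $\hat s=s(p)+\Lap(1/\epsilon)$ and $\hat b=b(p)+\Lap(1/\epsilon)$.\\
Select each willing seller independently with probability
$q^s=\min\{1,\ \hat b_+/(\hat s-\lambda)_+\}$.\\
Select each willing buyer independently with probability
$q^b=\min\{1,\ \hat s_+/(\hat b-\lambda)_+\}$.
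\caption{The coin flipping mechanism $\M_1$ of~\cite{diana}}\label{alg:coin}
\end{algorithm}

\begin{clm}\label{clm:coin}
$\M_1$ is $3\epsilon$-jointly DP.
\end{clm}

All privacy claims are proved in Appendix~\ref{app:privacy}. Our main result is the following.

\begin{thm}[Payoff and Inventory of $\M_1$]\label{thm:coin}
For every profile of values:
\begin{enumerate}
\item Payoff: with probability at least $1-7\alpha$,
\[
\Pi(\M_1)\ge\opt-\frac{2\ln(V/\alpha)}{\epsilon}-2\lambda-r .
\]
\item Inventory: with probability at least $1-6\alpha$,
\[
I(\M_1)\le5\lambda+2r+\frac{2\ell}{3}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~1 of~\cite{diana} assumes $\opt\ge5\ln(V/\alpha)/\epsilon$ and asserts, with probabilities
$1-8\alpha$ and $1-6\alpha$ respectively, that
\begin{align*}
\Pi(\M_1)&\ge\opt-\frac{2\ln(V/\alpha)}{\epsilon}-2\lambda-\sqrt{6(\opt+\lambda)\ell},\\
I(\M_1)&\le18\lambda+2\sqrt{6(\opt+\lambda)\ln(2/\alpha)}+\frac{4\ln(2/\alpha)}{3}.
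\end{align*}
Since $r\le\sqrt{6(\opt+\lambda)\ell}$ and $\ell\le\ln(2/\alpha)$, Theorem~\ref{thm:coin} implies both
statements term by term, without the assumption.
\end{rmk}

The proof, in Appendix~\ref{app:coin}, places $S$ and $B$ in one interval around $m(p)$. The left
endpoint of the interval bounds the payoff, and its length bounds the inventory.

\subsection{Allocation via Lottery Numbers}\label{sec:lottery}

The second mechanism, $\M_2$, uses the agents' indices as lottery numbers. It draws $p$ as $\M_1$ does.
For $\tau\in\{0,\dots,n^s\}$, let $N^s(\tau)$ count the willing sellers $i\le\tau$. For
$\tau\in\{1,\dots,n^b+1\}$, let $N^b(\tau)$ count the willing buyers $j\ge\tau$.\footnote{The ranges
are implicit in~\cite{diana}. We include the thresholds that select nobody, since the analysis there
also uses that every target $m(p)$ can be met exactly.} The mechanism draws thresholds $\tau^s$ and
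$\tau^b$ with probabilities proportional to
\[
\exp\bigl(-\epsilon\,|N^s(\tau^s)-m(p)|/4\bigr)\qquad\text{and}\qquad
\exp\bigl(-\epsilon\,|N^b(\tau^b)-m(p)|/4\bigr),
\]
and selects the agents counted by $N^s(\tau^s)$ and $N^b(\tau^b)$.

\begin{clm}\label{clm:lottery}
$\M_2$ is $3\epsilon$-jointly DP.
\end{clm}

\begin{thm}[Payoff and Inventory of $\M_2$; Theorem 2 of~\cite{diana}]\label{thm:lottery}
Let $C_2=4\ln(n/\alpha)/\epsilon$.
\begin{enumerate}
\item Payoff: with probability at least $1-3\alpha$, $\Pi(\M_2)\ge\opt-2\ln(V/\alpha)/\epsilon-C_2$.
\item Inventory: with probability at least $1-2\alpha$, $I(\M_2)\le2C_2$.
\end{enumerate}
\end{thm}

We recall the proof in Appendix~\ref{app:lottery}.

\subsection{A Meta Algorithm: Choosing Between the Two}\label{sec:meta}

Let $C_1=2\lambda+\sqrt{6(\opt+\lambda)\ell}$. The third mechanism, $\M_3$, draws
$Z\sim\Lap(\sqrt{6\ell}/\epsilon)$. It runs $\M_1$ if $C_1-C_2+Z<0$, and $\M_2$ otherwise.

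\begin{clm}\label{clm:meta}
$\M_3$ is $4\epsilon$-jointly DP, and in particular $7\epsilon$-jointly DP as stated in~\cite{diana}.
\end{clm}

\begin{thm}[Payoff and Inventory of $\M_3$]\label{thm:meta}
Let $C=\min\{C_1,C_2\}+\sqrt6\,\ell^{3/2}/\epsilon$. For every profile of values:
\begin{enumerate}
\item Payoff: with probability at least $1-8\alpha$, $\Pi(\M_3)\ge\opt-2\ln(V/\alpha)/\epsilon-C$.
\item Inventory: with probability at least $1-7\alpha$, $I(\M_3)\le2C+\lambda+2\ell/3$.
\end{enumerate}
\end{thm}

This implies Theorem~3 of~\cite{diana}, which assumes $\opt\ge5\ln(V/\alpha)/\epsilon$ and gives the
same payoff bound with probability $1-18\alpha$, and the inventory bound
$4C+10\lambda+\frac43\ln(2/\alpha)$ with probability $1-14\alpha$. The proof is in
Appendix~\ref{app:meta}.

\subsection{A Lower Bound}\label{sec:lower}

Some loss of volume is forced by the privacy of the price alone.

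\begin{thm}[Loss of Private Pricing]\label{thm:lower}
Let $0<\epsilon\le1$ and $0\le\delta\le1/8$, and put $k=\lfloor\min\{1/\epsilon,1/(8\delta)\}\rfloor$.
Take $P=\{1,2\}$ and $n^s=n^b=k$. For every $(\epsilon,\delta)$-DP algorithm $\A$ that outputs a price,
there is a profile $D$ on which
\[
\opt-\mathbb{E}_{p\sim\A(D)}[m(p)]\ge k/20 .
\]
\end{thm}

When $\delta=O(\epsilon)$ the loss is $\Omega(1/\epsilon)$, as in Theorem~4 of~\cite{diana}. The proof
there requires $\delta<e^{-8}\epsilon/8$, which lies within our range. In place of its family of
shifted supply and demand curves, we use the fact that nothing trades when all agents share one value
and the price is the other. The details are in Appendix~\ref{app:lower}.

\appendix

\section{Differential Privacy and Concentration Tools}\label{app:tools}

A function of the reports has \emph{sensitivity at most} $\Delta$ if changing one report moves it by at
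most $\Delta$. The first three facts can be found in~\cite{dr}.

\begin{fact}[Laplace Mechanism \cite{dmns}]\label{fact:lap}
A variable $Z\sim\Lap(\sigma)$ satisfies $\Pr[|Z|>\sigma\ell]=e^{-\ell}=\alpha$. Adding
$\Lap(\Delta/\epsilon)$ to a function of sensitivity at most $\Delta$ is $\epsilon$-DP.
\end{fact}

\begin{fact}[Exponential Mechanism \cite{mt}]\label{fact:exp}
Let $T$ be a finite set, and let $U(z)$ have sensitivity at most $\Delta$ for each $z\in T$. Drawing $z$
with probability proportional to $\exp(\epsilon U(z)/(2\Delta))$ is $\epsilon$-DP. With probability at
least $1-\alpha$, the draw satisfies $U(z)\ge\max_T U-(2\Delta/\epsilon)\ln(|T|/\alpha)$.
\end{fact}

\begin{fact}[Composition and Post-Processing]\label{fact:comp}
A sequence of $k$ adaptively chosen $\epsilon$-DP computations is $k\epsilon$-DP. Applying a randomized
map to the output of a DP algorithm preserves its guarantee.
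\end{fact}

\begin{fact}[Chernoff Bound {\cite[Theorem 2.1]{jlr}}]\label{fact:chernoff}
Let $X$ be binomial with mean $\mu\le M$, where $M>0$. For $t>0$,
\[
\Pr[X\le\mu-t]\le\exp\Bigl(-\frac{t^2}{2M}\Bigr),\qquad
\Pr[X\ge\mu+t]\le\exp\Bigl(-\frac{t^2}{2M+2t/3}\Bigr).
\]
\end{fact}

The cited theorem has $\mu$ in place of $M$; both bounds increase with $M$.

\section{Proofs of the Privacy Guarantees}\label{app:privacy}

\begin{proof}[Proof of Claims~\ref{clm:coin}, \ref{clm:lottery} and~\ref{clm:meta}]
For fixed $p$ and $\tau$, each of $s(p)$, $b(p)$, $m(p)$, $N^s(\tau)$, $N^b(\tau)$ and $\opt$ has
sensitivity at most $1$. The threshold scores therefore have sensitivity at most $2$. Also $C_1-C_2$ has
sensitivity at most $\sqrt{6\ell}$, because $\sqrt{z+1}-\sqrt z\le1$ for $z\ge0$. By
Facts~\ref{fact:lap}--\ref{fact:comp}, the signal $(p,\hat s,\hat b)$ of $\M_1$ and the signal
$(p,\tau^s,\tau^b)$ of $\M_2$ are each $3\epsilon$-DP. The signal of $\M_3$ consists of its
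$\epsilon$-DP choice followed by one of these two, so it is $4\epsilon$-DP. In each case, the messages
to the agents other than $i$ are computed from the signal, those agents' own values, and fresh coins.
When only $i$'s value changes, this is post-processing.
\end{proof}

\section{Proofs of the Payoff and Inventory Guarantees}

\subsection{Proof of Theorem~\ref{thm:coin}}\label{app:coin}

\begin{proof}
Condition on an arbitrary price $p$, and write $s,b,m$ for $s(p),b(p),m(p)$. By Fact~\ref{fact:lap},
with probability at least $1-2\alpha$ we have $|\hat s-s|\le\lambda$ and $|\hat b-b|\le\lambda$. Fix such
$\hat s$ and $\hat b$, and put $x=(\hat s-\lambda)_+$ and $y=\hat b_+$. As $s,b\ge0$,
\[
0\le s-x\le2\lambda,\qquad |y-b|\le\lambda .
\]
The definition of $q^s$ gives $q^sx=\min\{x,y\}$, also when $x=0$. Hence the binomial variable $S$ has
mean
\[
q^ss\;=\;\underbrace{\min\{x,y\}}_{\in\,[m-2\lambda,\ m+\lambda]}
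\;+\;\underbrace{q^s(s-x)}_{\in\,[0,\ 2\lambda]}\;\in\;[m-2\lambda,\ m+3\lambda].
\]
By symmetry the mean of $B$ lies in the same interval. Apply Fact~\ref{fact:chernoff} to $S$ and $B$
with $M=\opt+3\lambda$, so that $r^2=2M\ell$. Take $t=r$ for the lower tails. Take $t=r+2\ell/3$ for the
upper tails, noting that $t^2=tr+2\ell t/3\ge\ell(2M+2t/3)$. Each of the four tails has probability at
most $\alpha$. Thus, whatever the price, with probability at least $1-6\alpha$,
\begin{equation}\label{eq:interval}
S,\,B\;\in\;\bigl[\,m-2\lambda-r,\ \ m+3\lambda+r+2\ell/3\,\bigr].
\end{equation}
The inventory $|S-B|$ is at most the length of this interval, $5\lambda+2r+2\ell/3$. The payoff
$\min\{S,B\}$ is at least its left endpoint, and by Fact~\ref{fact:exp},
$m\ge\opt-2\ln(V/\alpha)/\epsilon$ except with a further probability $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lottery}}\label{app:lottery}

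\begin{proof}
Condition on $p$. As $\tau$ increases, $N^s(\tau)$ moves from $0$ to $s(p)$ in steps of at most one, so
it takes the value $m(p)$. Likewise $N^b(\tau)$, which moves from $b(p)$ to $0$, takes this value. Each
threshold has at most $n$ possible values. By Fact~\ref{fact:exp} with $\Delta=2$, both $S$ and $B$ lie
in $[m(p)-C_2,\,m(p)+C_2]$ with probability at least $1-2\alpha$. Conclude as
after~\eqref{eq:interval}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meta}}\label{app:meta}

\begin{proof}
By Fact~\ref{fact:lap}, $|Z|\le\sqrt6\,\ell^{3/2}/\epsilon$ with probability $1-\alpha$. Fix such a $Z$,
and let $\M_i$ be the mechanism that is run. The selection rule gives
$C_i\le\min\{C_1,C_2\}+|Z|\le C$. Since $2\lambda+r\le C_1$, Theorems~\ref{thm:coin}
and~\ref{thm:lottery} show, for either value of $i$, that
\[
\Pi(\M_i)\ge\opt-\frac{2\ln(V/\alpha)}{\epsilon}-C_i
\qquad\text{and}\qquad
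I(\M_i)\le2C_i+\lambda+\frac{2\ell}{3},
\]
with failure probabilities at most $7\alpha$ and $6\alpha$ respectively. Adding the failure probability
$\alpha$ for $Z$ gives the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
Let $D_0$ be the profile in which every seller has value $1$ and every buyer has value $2$. Some price
$p\in\{1,2\}$ is output by $\A(D_0)$ with probability at least $1/2$. Let $D$ be the profile in which
all $2k$ agents have value $3-p$. On $D$ we have $\opt=k$ and $m(p)=0$.

The profiles $D_0$ and $D$ differ in $k$ reports. Changing one report turns a probability $\pi$ of
outputting $p$ into one that is at least $e^{-\epsilon}\pi-\delta$. After $k$ changes,
\[
\Pr[\A(D)=p]\;\ge\;\tfrac12e^{-k\epsilon}-k\delta\;\ge\;\tfrac1{2e}-\tfrac18\;>\;\tfrac1{20}.
\]
The expected loss on $D$ is therefore at least $k/20$.
\end{proof}

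\end{document}
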